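# Rigorous critical exponents of the hierarchical spin glass from overlap renormalization group transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalization group for the overlap of two replicas in the hierarchical Edwards-Anderson model, with no truncation and no renormalized couplings. The variance of a coupling decays with block volume as $N^{-1-\alpha}$. For every $0<\alpha<1$ we prove that the critical peak susceptibility to a replica field is $N^{\alpha}$ up to logarithms, which determines the replica-field exponent exactly. For $\alpha>1/2$ we bound the critical spin glass susceptibility from both sides, by powers which agree to first order in $1-\alpha$. For $\alpha>(\sqrt{17}-1)/4$ we prove that the susceptibility exponent exceeds its mean-field value. The nearest-neighbor model is not covered.

## 1. Introduction

A renormalization group for a disordered system must in principle follow the whole distribution of its couplings. Haake, Lewenstein and Wilkens [1] proposed to work with the overlap of two replicas, and Wang and Swendsen [2] turned this into a Monte Carlo method. Bachtis [3] used block transformations of the overlap to estimate four exponents of the three-dimensional Edwards-Anderson model. These calculations assume that a critical fixed point exists, and their systematic errors are not controlled. The numerical benchmark remains finite-size scaling, which gives $\eta=-0.3900(36)$ [4].

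The standard setting for an exact real-space analysis is Dyson's hierarchy. Its spin glass version [5] is a companion of the power-law model of Kotliar, Anderson and Stein [6], and such models serve as proxies for short-range ones [7]. Field theory predicts a critical susceptibility $N^\alpha$ [6].

Rigorous progress is recent. Franz [8] proved order at low temperature, and reports an independent proof for long-range models by Okuyama and Ohzeki. In the absence of order, equation (14) of [8] bounds the block susceptibility by $CN^{(1+\alpha)/2}$. Franz, Parisi and Ricci-Tersenghi [9] proved replica symmetry breaking and left the critical exponents open. For hierarchical percolation the analogous exponent is known [10], through correlation inequalities which are not available in spin glasses.

In this manuscript we obtain what are, to our knowledge, the first exact critical exponent of this spin glass and the first power-law lower bound on its critical correlations. We follow the response of the overlap to a replica field from scale to scale. This response satisfies a closed recursive inequality, so the couplings are never renormalized.

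## 2. Spin glasses and the overlap

We consider $N_n=2^n$ Ising spins, divided at each level $0\le l\le n$ into dyadic blocks of $N_l=2^l$ sites. The Boltzmann weight is $e^{H}$, with

$$H(\sigma)=\sum_{l=0}^n\ \sum_{B\text{ of level }l}\ \sum_{x,y\in B}K^B_{xy}\sigma_x\sigma_y .$$

The couplings are independent centered Gaussians, of variance $t_l=\beta^2N_l^{-1-\alpha}$ at level $l$. Diagonal terms do not affect the Gibbs measure $\mu$. We write $\langle\cdot\rangle$ for thermal averages and $\mathbb E$ for the disorder average.

The overlap of replicas $\sigma,\tau$ in a block is $Q_B=\sum_{x\in B}\sigma_x\tau_x$, and $Q$ is the total overlap. For a block of level $j$ in the system of level $n$ we define

$$\chi_{j,n}=N_j^{-1}\,\mathbb E\langle Q_B^2\rangle,\qquad u_{j,n}=t_j\,\mathbb E\langle Q_B^2\rangle=\beta^2N_j^{-\alpha}\chi_{j,n}.$$

We set $\chi_n=\chi_{n,n}$ and

$$\chi(\beta)=\sup_n\chi_n,\qquad \beta_c=\inf\{\beta:\chi(\beta)=\infty\}.$$

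Theorem 1 of [8] gives $\beta_c<\infty$.

To break the overlap symmetry explicitly, we draw $\sigma$ from $\mu$ and couple $\tau$ to it by a field $\epsilon$, as in the Franz-Parisi construction [11]. The *peak susceptibility* is the random variable

$$\hat\chi_n=\sup_{\epsilon\ne0}\frac{2}{N_n\epsilon^2}\log\sum_\tau\mu(\tau)e^{\epsilon Q(\sigma,\tau)} .$$

The limit $\epsilon\to0$ of the expression under the supremum has mean $\chi_n$. Throughout, $c,C,A$ are positive constants depending only on $\alpha$.

**Theorem.** *Let $0<\alpha<1$. Then $\beta_c>0$ and the following hold.*

*(a) At $\beta_c$, for every $n$,*

$$\mathbb P\big(\hat\chi_n\ge cN_n^\alpha\big)\ge c,\qquad \mathbb P\big(\hat\chi_n> C(n+1)^AN_n^\alpha\big)\le \frac{C}{n+1}.$$

*(b) At $\beta_c$, $\chi_{j,n}\le C(j+1)^AN_j^\alpha$ for all $j\le n$. If $\alpha>1/2$ and $N_n\ge CN_j^{\alpha/(2\alpha-1)}$, then also*

$$\chi_{j,n}\ge c\,N_j^{\,\alpha-(1-\alpha)^2/(2\alpha-1)} .$$

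*(c) Suppose $\gamma_0=2(\alpha^2+\alpha-1)/\alpha>0$, that is, $\alpha>(\sqrt5-1)/2$. Then $\chi(\beta_c)=\infty$, and for small $w>0$*

$$\chi(\beta_c-w)\ge c\,\big(w^2\log(1/w)\big)^{-\gamma_0/2}.$$

## 3. Gauge transformation and reweighting

Consider any finite system with independent centered Gaussian couplings $K_e$ of variances $b_e^2\geq0$. Each index $e$ labels a pair $(x,y)$, possibly repeated, and $\sigma_e=\sigma_x\sigma_y$. We normalize the partition function $Z$ by a constant so that $\mathbb EZ=1$, and define

$$D=-\mathbb E\log Z,\qquad g_e=\mathbb E\langle\sigma_e\rangle^2 .$$

For a vector of replica fields $y=(y_e)$ we define

$$G_y(\sigma)=\sum_\tau\mu(\tau)e^{\sum_ey_e\sigma_e\tau_e},\qquad \Psi(y)=-\log\mathbb E\langle 1/G_y(\sigma)\rangle .$$

**Lemma 1.**

*(i) $\Psi$ is convex, $\Psi(0)=0$, and $\Psi(y)\ge\sum_ey_eg_e$.*

*(ii) If the system is obtained from a base system by adding independent couplings of variances $\delta_e$, then $D\ge D_{\rm base}$ and $\Psi(y)\le\Psi_{\rm base}(y+\delta)$.*

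*(iii) Let $Z^\theta,D^\theta$ refer to the couplings $(1+\theta_e)K_e$, with $\theta_e$ real. Then $\mathbb E[Z^\theta/Z]=e^{-\Psi(\theta b^2)}$ and*

$$\sum_e\theta_eb_e^2g_e\le\Psi(\theta b^2)\le D^\theta-D\le\sum_e\Big(\theta_eb_e^2g_e+\tfrac12\theta_e^2b_e^2\Big).\tag{1}$$

*Proof.* The gauge transformation $K_e\to K_e\sigma_e$ preserves $Z$ and the law of $K$. In the new variables, the Gaussian density of $K$ is multiplied by a constant times $e^{\sum K_e}/Z(K)$, and $G_y=Z(K+y)/Z(K)$. Completing the square gives

$$e^{-\Psi(y)}=\mathbb E\,\frac1{Z(K+b^2+y)} .\tag{2}$$

The function $1/Z$ is log-concave, and Prékopa's theorem [12] states that marginals of log-concave functions are log-concave. Hence $\Psi$ is convex. Its gradient at zero is $(g_e)$, which proves (i).

Jensen's inequality over the added couplings, applied to $-\log Z$ and to (2), proves (ii).

The same gauge transformation turns $\mathbb E[Z^\theta/Z]$ into (2) with $y=\theta b^2$. The first two inequalities in (1) then follow from (i) and Jensen's inequality. For the last, $\sum_e(1+\theta_e)^2b_e^2/2-D^\theta$ is convex in $\theta$, because it is the mean logarithm of the unnormalized partition function. Gaussian integration by parts gives its gradient at zero as $b_e^2(1-g_e)$. ∎

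Log-concavity of the couplings conditioned on the spins was exploited in [8, 13]. In [8] it gives a concavity theorem credited there to Pei. Formula (2) is an instance of the relation between replica number and the Nishimori line [14].

We also use three standard Gaussian inequalities.

- **Kahane [15].** Let $L=\int e^{X(\tau)-\mathbb EX(\tau)^2/2}\,m(d\tau)$, with $X$ centered Gaussian and $m$ a positive measure on a finite set. For convex $\phi$, $\mathbb E\phi(L)$ does not decrease when the covariance of $X$ increases pointwise. In particular, $D$ is monotone in the covariance of $H$.
- **Borell [16].** Let $L'$ be the same integral with covariance multiplied by $3/4$. Reverse hypercontractivity gives $4\log\mathbb EL^{1/4}\le\mathbb E\log L'$.
- **Talagrand [17].** A law with relative entropy $h$ with respect to a Gaussian of covariance $t\,\mathrm{Id}$ can be coupled to it with mean square distance at most $2th$.

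## 4. Overlap renormalization group transformations

### 4.1 The renormalization group

Let $G(y)$ and $\Psi_k(y)$ refer to the system of level $k$ with the field $yQ^2$, $y\ge0$. By Lemma 1(i), $\Psi_k(y)/y$ is nondecreasing and at least $N_k\chi_k$. Put $a=1/(2^\alpha-1)$.

**Lemma 2.** *Let $M=2^m$, $0<\theta\le1$, $\lambda>0$ and $y\ge2M\lambda/\theta+at_k$. If $F=\Psi_k(y)\le1/(100M)$, then*

$$\Psi_{k+m}(\lambda)\le M\,\frac{(1+\theta)\lambda+at_k}{y}\,F+40M^2F^2.\tag{3}$$

*Proof.* Remove the levels above $k$ by Lemma 1(ii). This leaves $M$ independent blocks with overlaps $Q_i$. Write $X=\sum_iQ_i^2$. By the Cauchy-Schwarz inequality, the field which replaces the removed levels is at most $\sum_{l>k}t_l2^{l-k}X\le at_kX$. Thus

$$e^{-\Psi_{k+m}(\lambda)}\ge\mathbb E\langle1/\mathcal G\rangle,$$

where $\mathcal G$ is the average over $\tau$ of $e^{\lambda Q^2+at_kX}$.

Let $\lambda'=(1+\theta)\lambda+at_k$, and define

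$$\Pi=\prod_iG_i(\lambda')\ge1,\qquad \xi_i=G_i(y)-1,\qquad P=\sum_{i\ne j}\min(\xi_i,1)\min(\xi_j,1).$$

We claim that $\mathcal G\le(1+8P)\Pi$ whenever $P\le1/8$.

Suppose first that some $\xi_i$, say $\xi_1$, exceeds one. Then $\sum_{i>1}\xi_i\le P/2$. The inequality $Q^2\le(1+\theta)Q_1^2+(2M/\theta)\sum_{i>1}Q_i^2$ gives $\mathcal G\le G_1(\lambda')e^{P/2}$, which proves the claim in this case.

Suppose next that all $\xi_i\le1$. Then $(\sum\xi_i)^2\le\sum\xi_i+P$, so $\sum\xi_i\le2$. The $Q_i$ are independent and symmetric under the average over $\tau$. Averaging over their signs and using $e^x\le1+x+x^2e^{|x|}/2$ replaces $e^{\lambda(Q^2-X)}$ by at most

$$1+\lambda^2\sum_{i\ne j}Q_i^2Q_j^2\,e^{\lambda(M-1)X}.$$

Since $\lambda Q_i^2e^{(M\lambda+at_k)Q_i^2}\le e^{yQ_i^2}-1$, we obtain $\mathcal G\le\Pi+P\prod_i(1+\xi_i)\le\Pi+e^2P$. This proves the claim.

It follows that $1/\mathcal G\ge1/\Pi-8P$ for every value of $P$. The mean of $\min(\xi_i,1)$ is at most $2(1-e^{-F})\le2F$. By independence,

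$$e^{-\Psi_{k+m}(\lambda)}\ge e^{-M\Psi_k(\lambda')}-32M^2F^2 .$$

Taking logarithms and using $\Psi_k(\lambda')\le\lambda'F/y$ gives (3). ∎

### 4.2 The trivial fixed point and the critical point

**Proposition 3.** *There are $R_*,F_*>0$, depending only on $\alpha$, such that $\Psi_k(R_*t_k)<F_*$ for one value of $k$ implies $\chi(\beta)<\infty$.*

*Proof.* Start from $k_1=k$ and $y_1=R_*t_k$. For $i\ge1$ set

$$\theta_i=2^{-i},\quad m_i=\lceil(2i+2)/\alpha\rceil,\quad M_i=2^{m_i},\quad k_{i+1}=k_i+m_i,\quad y_{i+1}=\frac{\theta_iy_i}{4M_i}.$$

Write $R_i=y_i/t_{k_i}$ and $F_i=\Psi_{k_i}(y_i)$. Then $R_{i+1}\ge2^iR_i$. If $R_*\ge2a$ and $100M_iF_i\le1$, Lemma 2 gives, for $1\le m\le m_i$,

$$\frac{\Psi_{k_i+m}(y_{i+1})}{y_{i+1}}\le2^m\frac{F_i}{y_i}\left[1+\theta_i+\frac{4aM_i}{\theta_iR_i}+\frac{160M_i^2F_i}{\theta_i}\right].$$

As long as the bracket is at most four, $F_{i+1}\le2^{-i}F_i$. Thus $R_i$ and $1/F_i$ grow at least like $2^{i(i-1)/2}$, whereas $M_i$ and $1/\theta_i$ grow exponentially.

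For large $R_*$ and small $F_*$, induction therefore gives $100M_iF_i\le1$ and bounds the bracket by $1+3\cdot2^{-i}$ for all $i$. The product of the brackets converges. Since $N_n\chi_n\le\Psi_n(y)/y$, the sequence $\chi_n$ is bounded. ∎

Because $\Psi_0(y)=y$, the criterion holds at small $\beta$, so $\beta_c>0$. It is an open condition in $\beta$, so it must fail at $\beta_c$:

$$\Psi_k(R_*t_k)\ge F_*\qquad\text{for every }k,\text{ at }\beta=\beta_c.\tag{4}$$

### 4.3 Matching the overlap at two scales

We also need a bound in the direction opposite to (4).

**Proposition 4.** *For $\beta\le\beta_c$, $j<l\le n$ and $M=2^{l-j}$,*

$$u_{j,n}\le C(j+1)^2M^{\alpha-1}u_{l,n}+C(j+1)^3M^\alpha.\tag{5}$$

The idea is to regard additional couplings as noisy observations of a spin configuration. Large overlaps in the small blocks make such observations informative, while a small overlap in the large block prevents this.

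*Proof.* Fix a block $\Lambda$ of level $l$, made of blocks $B_1,\dots,B_M$ of level $j$. Write

$$N=N_j,\qquad v=N\chi_{j,n},\qquad U=u_{l,n},\qquad t=t_l .$$

Let $r\le C(j+1)$ be the least positive integer with $(5/4)^r>\beta_c^2N$, and put

$$\Delta=\frac{tM}{36r},\qquad\delta=\frac{\Delta}{12},\qquad h=U+2M\log(r+1).$$

Then $\Delta\le t_j$ and $\Delta N^2<(5/4)^r$. Since $\delta v=M^{-\alpha}u_{j,n}/(432r)$, it suffices to prove

$$\delta vM\le38\,rh.\tag{6}$$

Let the base system, with couplings $K^0$ and Gibbs measure $\mu_0$, be obtained by deleting the level-$l$ couplings $K^1$ of $\Lambda$. By (1), $D-D_{\rm base}\le U$.

*Step 1: observations inside the small blocks.* For $I\subset\{1,\dots,M\}$, let $W$ consist of independent centered Gaussians of variance $\Delta$ on all ordered pairs inside each $B_i$, $i\in I$. Put $L_I=Z_{{\rm base}+W}/Z_{\rm base}$. We claim

$$\mathbb EL_I^{1/2}\le e^{-(\delta|I|v-U)/2}.\tag{7}$$

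In the full system, split off a component of variance $\delta$ from the level-$j$ couplings of these blocks. Double that component and delete $K^1$. The result has the law of the base system plus $W/2$. Hence (1) and Lemma 1(ii) give

$$D_{{\rm base}+W/2}-D_{\rm base}\ge\delta|I|v-U .$$

Now apply Lemma 1(iii) to this new system, scaling only $W/2$, and let $S$ be the sum of $b_e^2g_e$ over those couplings. The choice $\theta=-1$ gives $S\ge\delta|I|v-U$. The choice $\theta=1$ gives $\mathbb E[Z_{{\rm base}+W}/Z_{{\rm base}+W/2}]\le e^{-S}$. As $\mathbb E[Z_{{\rm base}+W/2}/Z_{\rm base}]=1$, the Cauchy-Schwarz inequality proves (7).

*Step 2: observations of single spins.* Let $P_0$ and $P_1$ be the laws of $(K^0,\sigma)$ when $\sigma$ is drawn from $\mu_0$ and from the full Gibbs measure, respectively. We denote relative entropy by ${\rm KL}$.

Compare the full law of $(K^0,\sigma,K^1)$ with the law in which $(K^0,\sigma)\sim P_0$ and each $K^1_e$ is Gaussian with mean $t\sigma_e$ and variance $t$. The density is $Z_{\rm base}/Z$, so the relative entropy is at most $U$. By the chain rule, both ${\rm KL}(P_1|P_0)$ and the mean conditional relative entropy of $K^1$ are at most $U$.

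For $s=(s_1,\dots,s_M)\ge0$, observe $Y_x=s_i\sigma_x+\sqrt{s_i}\,z_x$ for $x\in B_i$, with $z$ standard Gaussian. The *null law* omits the term $s_i\sigma_x$. Define

$$f(s,\sigma)=\mathbb E_z\log\int\exp\Big[\sum_i\sum_{x\in B_i}(Y_x\tau_x-s_i/2)\Big]\mu_0(d\tau).$$

Let $T$ be a function of $(K^0,\sigma)$ taking at most $|T|$ values, and let $s$ depend on $T$. Let $\mathcal F_T(s)$ be the mean relative entropy of $Y$ given $(K^0,T)$, under $P_1$, with respect to the null law. It has three properties.

First,

$$\mathcal F_T(s)-U-\log|T|\le\mathbb E_{P_1}f(s,\sigma)\le\mathcal F_T(s).\tag{8}$$

Indeed, $\mathcal F_T-\mathbb E_{P_1}f$ is the mean relative entropy between this conditional law of $Y$ and its law when $\sigma\sim\mu_0$. By data processing it is at most ${\rm KL}(P_1|P_0)+\log|T|$.

Second, $\mathcal F_T$ is nondecreasing in $s$, again by data processing. It is also supermodular. For each value of $(K^0,T)$ it equals $N\sum s_i/2$ minus the mutual information of $\sigma$ and $Y$. Mutual information is submodular for conditionally independent observations, and independent Gaussian observations add their strengths.

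Third, for constant $T$ and equal strengths,

$$\mathcal F(s,\dots,s)\le U+s^2/(4t).\tag{9}$$

To see this, use Talagrand's inequality to couple $K^1$ with $t\sigma_e+\sqrt t\,z_e$ at mean square distance at most $2tU$. Add independent noise of variance $t$ to both. By convexity of relative entropy, the observation $t\sigma_e+\sqrt{2t}\,z_e$ has mean relative entropy at most $U$, given $K^0$, with respect to pure noise. Its likelihood ratio has the form in Kahane's inequality, with covariance $tQ_\Lambda^2/2$. Now $sQ_\Lambda\le tQ_\Lambda^2/2+s^2/(2t)$. Kahane's inequality for $L\log L$ proves (9), because the constant covariance contributes $s^2/(4t)$.

Introduce the grid

$$x_p=\Delta^{-1/2}(5/4)^{(p-1)/2},\qquad s^{(p)}=3\Delta x_p\qquad(1\le p\le r),$$

with $x_0=s^{(0)}=0$. A *profile* is a vector $S$, depending on $(K^0,\sigma)$, with entries $s^{(p)}$. Write $\bar f(S)=\mathbb E_{P_1}f(S,\sigma)$. Let $\varepsilon$ be any choice of block signs depending on $(K^0,\sigma)$. Taking $T=(S,S')$ or $T=(S,\varepsilon)$ in (8), we obtain

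$$\bar f(S\vee S')+\bar f(S\wedge S')\ge\bar f(S)+\bar f(S')-2h,\tag{10}$$

$$\bar f(S)\le2h+s^2/(4t)\quad\text{if all }S_i\le s,\tag{11}$$

$$\mathbb E_{P_1}f(S,\varepsilon\sigma)\le\bar f(S)+h.\tag{12}$$

Here $\vee$ and $\wedge$ are the entrywise maximum and minimum. In (12) we used that flipping blocks preserves the null law.

*Step 3: discarding exceptional blocks.* Set $\varphi(0)=0$, and $\varphi(s)=8rh/M+s^2/(36\Delta)$ for $s>0$. Begin with $I_r=\{1,\dots,M\}$. For $p=r,\dots,1$, let $S^p$ maximize $f(s,\sigma)-\sum_i\varphi(s_i)$ over grid vectors supported in $I_p$ with entries at most $s^{(p)}$. Obtain $I_{p-1}$ by deleting from $I_p$ the indices where $S^p_i=s^{(p)}$.

The zero vector has value zero. Hence (11) bounds the expected number of deletions in round $p$ by

$$\frac{2h+(s^{(p)})^2/(4t)}{\varphi(s^{(p)})}\le\frac M{4r}+\frac{9\Delta}t=\frac M{2r}.$$

The remaining set $I=I_0$ thus satisfies $\mathbb E_{P_1}|I|\ge M/2$.

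Take any profile $S$ supported in $I$, and replace it successively by its minimum with $S^r,S^{r-1},\dots,S^1$. Before round $p$ its entries are at most $s^{(p)}$, so its maximum with $S^p$ is a competitor of $S^p$. By (10), each replacement lowers $\bar f-\mathbb E_{P_1}\sum\varphi$ by at most $2h$. The final profile is zero, whence

$$\bar f(S)-\mathbb E_{P_1}\sum_i\varphi(S_i)\le2rh.\tag{13}$$

*Step 4: from single spins to pairs.* Let $\ell_I(\sigma)=\mathbb E_z\log L_I$, evaluated at $W_e=\Delta\sigma_e+\sqrt\Delta\,z_e$. We bound it by fixing the overlap with $\sigma$, following El Alaoui and Krzakala [18].

Classify $\tau$ by the following data for each $i\in I$. Either $|Q_i|<x_1$, in which case $p_i=0$, or $x_{p_i}\le\varepsilon_iQ_i<(5/4)^{1/2}x_{p_i}$. There are at most $(2r+1)^M$ classes. For a nonempty class $\omega$, put $s_i=s^{(p_i)}$, with $s_i=0$ outside $I$.

Let $Z_\omega(\Delta)$ be the contribution of this class to $L_I$ with the mean of $W$ omitted. That mean contributes $\Delta\sum Q_i^2\le M+5\sum s_i^2/(36\Delta)$ to the exponent. Using $\mathbb E\log L\le4\log\mathbb EL^{1/4}$, subadditivity of the fourth root and Borell's inequality, we find

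$$\ell_I\le M+4M\log(2r+1)+\max_\omega\Big[\frac{5\sum s_i^2}{36\Delta}+\mathbb E_z\log Z_\omega(3\Delta/4)\Big].$$

For the overlaps $Q_i'$ of any two configurations, $3\Delta Q_i'^2/4+s_i^2/(3\Delta)\ge s_iQ_i'$. Kahane's inequality for $-\log$ therefore gives

$$\mathbb E_z\log Z_\omega(3\Delta/4)\le\frac{\sum s_i^2}{6\Delta}+\mathbb E_z\log Z_\omega^{\rm lin},$$

where $Z^{\rm lin}_\omega$ is the same integral with the single-spin noise of Step 2. Restricting the integral in $f$ to $\omega$ gives

$$f(s,\varepsilon\sigma)\ge\frac{\sum s_i^2}{3\Delta}+\mathbb E_z\log Z_\omega^{\rm lin}.$$

The square bracket is thus at most $f(s,\varepsilon\sigma)-\sum s_i^2/(36\Delta)$. Apply (12) and (13) to the maximizing class. Since $M+4M\log(2r+1)\le5h$, we obtain

$$\mathbb E_{P_1}\ell_I\le5h+h+2rh+8rh\le16rh.\tag{14}$$

*Step 5: comparison.* For a deterministic set $I$, $L_I$ is the likelihood ratio of the observation in Step 4 when $\sigma\sim\mu_0$. Jensen's inequality gives $\mathbb E_{P_0}e^{-\ell_I/2}\le\mathbb EL_I^{1/2}$. Summing (7) over the $2^M$ subsets, we find for our random set $I$ that

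$$\mathbb E_{P_0}e^{(\delta|I|v-U-\ell_I)/2}\le2^M .$$

The entropy inequality $\mathbb E_{P_1}X\le{\rm KL}(P_1|P_0)+\log\mathbb E_{P_0}e^X$ and (14) now give

$$\delta vM/2\le16rh+3U+2M\log2\le19rh .$$

This is (6). ∎

We now iterate (5). Put $A_0=3+2\alpha/(1-\alpha)$. For every fixed $A'\ge A_0$ we claim

$$\max_{j\le n}\frac{u_{j,n}}{(j+1)^{A'}}\le C\Big(1+\frac{u_{n,n}}{(n+1)^{A'-2}}\Big).\tag{15}$$

Let $j$ attain the maximum. The claim is immediate if $j=n$, and also if $j$ is bounded, since $u_{j,n}\le\beta_c^2N_j$.

Otherwise choose the least $m$ which makes the first coefficient in (5) at most $1/4$. Then $m=O(\log j)$, the last term of (5) is at most $C(j+1)^{A_0}$, and $(j+m+1)^{A'}\le2(j+1)^{A'}$. If $j+m\le n$, (5) bounds the maximum by half of itself plus $C$. If $j+m>n$, use (5) with $l=n$. Both cases give (15).

For $\beta<\beta_c$ we have $u_{n,n}\to0$. Hence for all large $n$,

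$$u_{j,n}\le C(j+1)^{A_0}\qquad(j\le n),\tag{16}$$

with a constant independent of $\beta$.

### 4.4 Explicit symmetry breaking and the exponent $\theta_\epsilon$

Let $D$ refer to the system of level $n>k$. Let $D_0$ refer to the same system with the levels above $k$ removed, which consists of $2^{n-k}$ independent blocks. By (1),

$$2^{k-n}(D-D_0)\le\sum_{l=k+1}^n2^{k-l}u_{l,n}.\tag{17}$$

Restore only those couplings of level $k+1$ which lie inside blocks of level $k$. This multiplies $t_k$ by $(1+\theta_0)^2=1+2^{-1-\alpha}$. By Lemma 1(ii) and (iii), the left side of (17) is therefore at least $\Psi_k(\theta_0t_k)$.

Insert (16) with $n$ large. Since $\Psi_k$ is continuous in $\beta$, we may then let $\beta\uparrow\beta_c$, and obtain

$$\Psi_k(\theta_0t_k)\le C(k+1)^{A_0}\qquad(\beta\le\beta_c).\tag{18}$$

Equations (4) and (18) confine the critical flow from both sides. They imply part (a) of the Theorem as follows.

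*Upper bound.* Take $y=\theta_0t_n(n+1)^{-A_0-1}$. Convexity and (18) give

$$\mathbb P(G(y)>2)\le2\Psi_n(y)\le C/(n+1).$$

When $G(y)\le2$, the $2p$-th moment of $Q$ over $\tau$ is at most $p!\,y^{-p}$, and the odd moments vanish. The average of $e^{\epsilon Q}$ is then at most $e^{\epsilon^2/(2y)}$, so $N_n\hat\chi_n\le1/y$.

*Lower bound.* Take $y=R_*t_n$. If $N_n\hat\chi_n\le b<1/(2y)$, the identity $e^{yQ^2}=\mathbb E_ze^{\sqrt{2y}\,zQ}$ gives $G(y)\le(1-2yb)^{-1/2}$. Thus, by (4),

$$1-e^{-F_*}\le2yb+\mathbb P(N_n\hat\chi_n>b).$$

The choice $b=(1-e^{-F_*})/(4y)$ completes the proof of (a).

### 4.5 The exponents $\gamma/\nu$ and $\kappa_q/\nu$

By Lemma 1(i) and (18), $u_{n,n}\le C(n+1)^{A_0}$ at $\beta_c$. Equation (15) with $A'=A_0+2$ then proves the upper bound in (b).

The lower bound needs a further argument, because (4) could be caused by rare configurations of large overlap which contribute little to $\chi$. We compare the effect of the long bonds with that of the disorder on shorter scales, in the spirit of Aizenman and Wehr [19].

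Let $j\le k<n$ and $M=2^{k-j}$. A superscript $+$ indicates that the variance at level $k$ is multiplied by $(1+R_*)^2$. By (4) and Lemma 1,

$$F_*\le2^{k-n}(D_0^+-D_0)\le2^{k-n}(D^+-D)+2^{k-n}(D-D_0).\tag{19}$$

The Cauchy-Schwarz inequality gives $u_{l,n}\le2^{(l-j)(1-\alpha)}u_{j,n}$ for $l\ge j$. By (17), the last term of (19) is thus at most $aM^{1-\alpha}u_{j,n}$.

For the other term we move variance to shorter scales, as in the comparison of Guerra and Toninelli [20]. A block $\Lambda$ of level $k$ satisfies

$$t_kQ_\Lambda^2\le M^{-\alpha}t_j\sum_{B\subset\Lambda}Q_B^2,$$

where the sum runs over blocks of level $j$. By Kahane's inequality, $D^+$ is at most the value of $D$ obtained by multiplying the level-$j$ couplings by $1+\theta$, with $\theta=\frac12[(1+R_*)^2-1]M^{-\alpha}$. The last inequality in (1) gives

$$2^{k-n}(D^+-D)\le M\big(\theta u_{j,n}+\tfrac12\theta^2t_jN_j^2\big).$$

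Altogether,

$$F_*\le CM^{1-\alpha}u_{j,n}+CM^{1-2\alpha}N_j^{1-\alpha}.\tag{20}$$

For $\alpha>1/2$, choose the smallest power of two $M$ for which the last term is at most $F_*/2$. Then $M\le CN_j^{(1-\alpha)/(2\alpha-1)}$, and the condition $k<n$ holds when $N_n\ge CN_j^{\alpha/(2\alpha-1)}$. Equation (20) yields

$$u_{j,n}\ge cM^{\alpha-1}\ge cN_j^{-(1-\alpha)^2/(2\alpha-1)},$$

which proves (b).

### 4.6 The exponent $\gamma$

All $g_e$ are nonnegative, so $\chi_n\ge\chi_{j,n}$. Choosing the largest $j$ allowed in (b) gives

$$\chi_n(\beta_c)\ge cN_n^{\gamma_0/2}.\tag{21}$$

In particular $\chi(\beta_c)=\infty$ when $\gamma_0>0$. We extend (21) to a window of temperatures, adapting the argument of Chayes, Chayes, Fisher and Spencer [21].

Write $N=N_n$, $q=Q/N$ and $p(\beta)=\mathbb E\langle q^2\rangle\in[1/N,1]$. Let $V=\sum_eb_e^2\le C\beta^2N$. Lemma 1(iii) with constant $\theta$ gives

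$$\mathbb E\big\langle e^{\theta(H-\mathbb E\langle H\rangle)}\big\rangle\le e^{\theta^2V/2}\qquad\text{for all real }\theta .$$

With three replicas,

$$\beta p'=\mathbb E\big\langle q_{12}^2\,(H(\sigma^1)+H(\sigma^2)-2H(\sigma^3))\big\rangle .$$

Reweighting by $q_{12}^2/p$ costs relative entropy at most $\log(1/p)$. The entropy inequality therefore gives

$$\beta|p'|\le4p\sqrt{2V\log(1/p)},\qquad\text{so that}\qquad|(\log p)'|\le C\sqrt{N\log N}.$$

Hence $\chi_n(\beta_c-w)\ge c\chi_n(\beta_c)$ whenever $N\log N\le w^{-2}$. Taking the largest such $N$ in (21) proves (c). ∎

## 5. Discussion

To compare with a $d$-dimensional system we write $N=L^d$ and use the notation of [3].

- The exponent $\gamma/\nu$ describes the growth of $\chi_{j,n}$ with block length, for $n$ large.
- The exponent $\kappa_q/\nu$ describes the decay of the root mean square overlap per site.
- The exponent $\theta_\epsilon$ is defined by $L\sim\epsilon^{-\theta_\epsilon}$, where $\epsilon=(N\hat\chi)^{-1/2}$ is the field scale set by the peak response.

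Where the existence of an exponent is not proved, the bounds apply to its upper and lower limits.

| Exponent | Proved for the hierarchical model | $d=3$, $\alpha=4/5$ | Cubic lattice, two-lattice matching [3] |
|---|---|---|---|
| $\theta_\epsilon$ | $=2/[d(1+\alpha)]$ | $10/27\approx0.370$ | $0.369(8)$ |
| $\gamma/\nu$ | in $d\,[\alpha-\zeta,\ \alpha]$ | $[2.2,\,2.4]$ | $2.30(5)$ |
| $\kappa_q/\nu$ | in $\frac d2[1-\alpha,\ 1-\alpha+\zeta]$ | $[0.3,\,0.4]$ | $0.28(4)$ |
| $\gamma$ | $\ge2(\alpha^2+\alpha-1)/\alpha$ | $\ge1.1$ | not measured directly |

Here $\zeta=(1-\alpha)^2/(2\alpha-1)$, and the bounds which involve $\zeta$ require $\alpha>1/2$. We chose $\alpha=4/5$ because $3\alpha$ is then close to the value of $2-\eta$ in [4]. The similarity of the last two columns is thus not an independent prediction for the cubic lattice.

For $\alpha>(\sqrt{17}-1)/4\approx0.781$ we have $\gamma_0>1$. The transition is then provably not of mean-field type.

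Several questions remain open. We expect $\gamma/\nu=d\alpha$ for the linear susceptibility, but we have proved equality only for the peak susceptibility. The gap $\zeta$ comes from the quadratic term in (1). We have not determined $\nu$, nor shown that $\beta_c$ is the only transition. Finally, Lemma 2 uses the hierarchical geometry and Proposition 4 uses the long bonds, so neither applies to the nearest-neighbor model.

## 6. Conclusions

The proposal of [3], to extract critical behavior from the overlap without renormalizing the couplings, can be carried out rigorously in the hierarchical Edwards-Anderson model. A closed inequality for the replica-field response gives a finite-size criterion for the paramagnetic phase, and a comparison of two scales bounds the same response at criticality. Together they fix the replica-field exponent for every $0<\alpha<1$. For larger $\alpha$ they also give two-sided bounds on the overlap exponents and exclude mean-field critical behavior.
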